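\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SE}{\mathcal{SE}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gd}{glDim}

\title{The global dimension of the algebra of the monoid of partial functions via tensor powers of its natural module}
\author{Claude}
\date{Autonomous unpublished manuscript}

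\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Stein's theorem that $\C\PT_n$, the algebra of the monoid of partial functions on $n\geq1$ points, has global dimension $n-1$. The proof also covers the algebra of the category of surjections between subsets of an $n$-set. If $V$ is the natural module, the upper bound follows from a description of the homomorphisms between tensor powers of $V$. For the lower bound we write down a projective resolution of $V\otimes\Lambda^nV$ whose exactness is visible on a basis.
\end{abstract}

\section{Introduction}

The complex algebra of a finite monoid is usually not semisimple, and its global dimension is one measure of this failure. A basic example is the monoid $\PT_n$ of partial functions on $[n]=\{1,\ldots,n\}$, composed from right to left. Stein \cite{Stein2016} showed that $\C\PT_n$ is isomorphic to the algebra of the category $\E_n$ of surjections between subsets of $[n]$, and he determined its quiver. The bound $\gd\C\PT_n\leq n-1$ can be read from that quiver, or deduced from results of Nico \cite{Nico} and Putcha \cite{Putcha}. In \cite{Stein2019} Stein proved that equality holds. He computed part of the Cartan matrix, using characters induced from a dihedral group and the Littlewood--Richardson rule. Following a suggestion of Mazorchuk, he then showed that the simple module indexed by $[2,1^{n-2}]$ has projective dimension $n-1$. His recent extension to wreath products \cite{Stein2026} takes this theorem as an input. The lower bound can also be approached through Koszul duality, which expresses $\Ext$ groups over the category of surjections in terms of the Lie operad (see \cite{Fresse} and \cite[Section 6]{Powell}, and compare \cite{GanLi}). That route depends on the Koszulity of the commutative operad.

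In this paper we prove the theorem directly. Let $V=\C^n$ be the natural module, with basis $v_1,\ldots,v_n$. The lower bound comes from the sequence
\[
0\to V\to V\otimes V\to V\otimes\Lambda^2V\to\cdots\to V\otimes\Lambda^nV\to0,
\]
with maps $v_i\otimes\omega\mapsto v_i\otimes(v_i\wedge\omega)$. It is exact, every term except the last is projective, and the inclusion of $V$ does not split. We need no quiver, Cartan matrix, classification of simple modules or Koszul duality. From the representation theory of groups we use only Maschke's theorem.

Several ingredients come from earlier work. The use of exterior powers is modelled on Steinberg's resolution of the trivial module of the monoid of total functions by the modules $\Lambda^rV$ \cite{Steinberg}. Lemmas~\ref{lem:regular} and~\ref{lem:hom} are the analogues for $\PT_n$ of the facts behind Pirashvili's Dold--Kan theorem for pointed sets \cite{Pirashvili} (see also \cite{PowellVespa}), and they amount to the isomorphism of \cite{Stein2016}. We prove both. The upper bound is the usual argument for directed algebras, and the exactness of multiplication by a vector in an exterior algebra is classical. Our contribution is the observation that the sequence above gives the lower bound. We know of no earlier use of it for this purpose.

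Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:proj} we describe the projective modules and the maps between them, and in Section~\ref{sec:gd} we prove the two bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modules over algebras}

Algebras and modules are finite dimensional over $\C$, and modules are left modules. The following standard facts can be found in \cite{ASS}. The Jacobson radical $J$ of an algebra $A$ is nilpotent, and the radical of a module $M$ is $\Rad M=JM$. In particular, $\Rad M$ contains no non-zero direct summand of $M$. Every module $M$ has a \emph{minimal} projective resolution
\[
\cdots\to P_2\xrightarrow{\partial_2}P_1\xrightarrow{\partial_1}P_0\to M\to0,
\]
that is, one with $\im\partial_i\subseteq\Rad P_{i-1}$ for all $i\geq1$. The \emph{projective dimension} $\pd M$ is the least length of a projective resolution of $M$, so $\Ext_A^m(M,N)\neq0$ implies $\pd M\geq m$. The \emph{global dimension} $\gd A$ is the supremum of $\pd M$ over all modules $M$. If $P$ is a projective generator, then $\End_A(P)^{\mathrm{op}}$ is Morita equivalent to $A$ and hence has the same global dimension.

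\subsection{Monoid and category algebras}

The algebra $\C\mathcal D$ of a finite category or monoid $\mathcal D$ has the morphisms of $\mathcal D$ as a basis. The product of two morphisms is their composite when this exists, and is $0$ otherwise. A monoid acts diagonally on tensor products and exterior powers of its modules. By convention $U^{\otimes0}=\Lambda^0U=\C$ is the trivial module, on which every element of the monoid acts as the identity. The projection $U^{\otimes j}\to\Lambda^jU$ is split by antisymmetrization, so the module $\Lambda^jU$ is a direct summand of $U^{\otimes j}$.

\section{Projective modules of $\PT_n$ and the category $\E_n$}\label{sec:proj}

From now on $n\geq1$ and $A=\C\PT_n$. In this section we decompose $A$ into tensor powers of one module and find the homomorphisms between them.

\begin{defn}
The \emph{natural module} $V$ has basis $v_1,\ldots,v_n$. An element $f\in\PT_n$ acts by $fv_i=v_{f(i)}$ if $i\in\dom f$, and by $fv_i=0$ otherwise.
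\end{defn}

For $X\subseteq[n]$, let $V^{\otimes X}\simeq V^{\otimes|X|}$ be the tensor power with factors indexed by $X$. It has a basis of tensors $v_s=\bigotimes_{x\in X}v_{s(x)}$, one for each total function $s:X\to[n]$, and
\begin{equation}\label{eq:action}
fv_s=\begin{cases}v_{fs}&\text{if }\im s\subseteq\dom f,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:regular}
There are isomorphisms of $A$-modules
\[
A\simeq(\C\oplus V)^{\otimes n}\simeq\bigoplus_{X\subseteq[n]}V^{\otimes X}.
\]
Hence the modules $V^{\otimes k}$ with $0\leq k\leq n$ are projective, and every indecomposable projective module is isomorphic to a direct summand of one of them.
\end{lem}

\begin{proof}
Let $w_0$ span the trivial module $\C$ and put $w_i=w_0+v_i$ for $i\in[n]$. Then $w_0,\ldots,w_n$ is a basis of $\C\oplus V$. Regard $f\in\PT_n$ as a total function on $\{0,\ldots,n\}$ by sending every point outside $\dom f$ to $0$. This respects composition, and $fw_i=w_{f(i)}$ for $0\leq i\leq n$. Therefore
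\[
g\mapsto w_{g(1)}\otimes\cdots\otimes w_{g(n)}
\]
is a bijection from $\PT_n$ onto a basis of $(\C\oplus V)^{\otimes n}$ that commutes with the left action of $\PT_n$. This gives the first isomorphism, and expanding the tensor power gives the second. The assertion about indecomposable modules follows from the Krull--Schmidt theorem.
\end{proof}

Let $X,Y\subseteq[n]$. For a surjection $s:X\to Y$ define a linear map
\[
s^*:V^{\otimes Y}\to V^{\otimes X},\qquad s^*(v_t)=v_{ts}.
\]
Since $\im(ts)=\im t$, formula \eqref{eq:action} shows that $s^*$ is a homomorphism of $A$-modules.

\begin{lem}\label{lem:hom}
The maps $s^*$, where $s$ runs over the surjections $X\to Y$, form a basis of $\Hom_A(V^{\otimes Y},V^{\otimes X})$.
\end{lem}

\begin{proof}
Let $u=\bigotimes_{y\in Y}v_y$. Every function $t:Y\to[n]$ is an element of $\PT_n$, and $v_t=tu$. So a homomorphism $\varphi:V^{\otimes Y}\to V^{\otimes X}$ is determined by $\varphi(u)$. The vectors $s^*(u)=v_s$ are linearly independent, so it suffices to show that $\varphi(u)$ involves only basis vectors $v_s$ with $\im s=Y$.

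By \eqref{eq:action}, the partial identity $1_Z$ of a set $Z\subseteq[n]$ fixes $v_s$ if $\im s\subseteq Z$ and annihilates it otherwise. Thus $u$ is fixed by $1_Y$ and annihilated by $1_Z$ for every $Z\subsetneq Y$. The same then holds for $\varphi(u)$. For each $v_s$ occurring in $\varphi(u)$, the first condition gives $\im s\subseteq Y$ and the second excludes $\im s\subsetneq Y$.
\end{proof}

For composable surjections we have $(s's)^*=s^*(s')^*$. Lemma~\ref{lem:hom} therefore identifies $\End_A(V^{\otimes k})^{\mathrm{op}}$ with the algebra $\C S_k$ of the symmetric group, for $0\leq k\leq n$. It also recovers the relation between $\PT_n$ and $\E_n$. Let $\SE_n$ be the full subcategory of $\E_n$ on the objects $[0]=\varnothing,[1],\ldots,[n]$, which is a skeleton of $\E_n$.

\begin{cor}\label{cor:category}
The algebra $\C\E_n$ is isomorphic to $A$, and $\C\SE_n$ is Morita equivalent to $A$.
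\end{cor}

\begin{proof}
By Lemma~\ref{lem:hom},
\[
\C\E_n\simeq\End_A\Bigl(\bigoplus_{X\subseteq[n]}V^{\otimes X}\Bigr)^{\mathrm{op}},\qquad
\C\SE_n\simeq\End_A\Bigl(\bigoplus_{k=0}^nV^{\otimes k}\Bigr)^{\mathrm{op}}.
\]
By Lemma~\ref{lem:regular}, the first algebra is $\End_A(A)^{\mathrm{op}}\simeq A$, and the second direct sum is a projective generator.
\end{proof}

\section{The global dimension}\label{sec:gd}

We begin with the upper bound. The point is that the exponent of the tensor power drops at each step along a minimal resolution.

\begin{lem}\label{lem:degree}
Let $P$ and $Q$ be direct summands of $V^{\otimes j}$ and $V^{\otimes k}$ respectively, where $0\leq j,k\leq n$. If there is a non-zero homomorphism $P\to Q$ with image in $\Rad Q$, then $1\leq j<k$.
\end{lem}

\begin{proof}
Composing with the projection onto $P$ and the inclusion of $Q$, we get a non-zero homomorphism $V^{\otimes j}\to V^{\otimes k}$ with image in $\Rad V^{\otimes k}$. By Lemma~\ref{lem:hom} there is a surjection $[k]\to[j]$, so either $1\leq j<k$ or $j=k$. The endomorphisms of $V^{\otimes k}$ with image in $\Rad V^{\otimes k}=JV^{\otimes k}$ form a nilpotent ideal of $\End_A(V^{\otimes k})\simeq(\C S_k)^{\mathrm{op}}$. This ideal is zero by Maschke's theorem, so $j\neq k$.
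\end{proof}

\begin{prop}\label{prop:upper}
Every $A$-module has projective dimension at most $n-1$.
\end{prop}

\begin{proof}
Take a minimal projective resolution $(P_i,\partial_i)$ of the module, and suppose that $P_m\neq0$ for some $m\geq1$. For $i\geq1$ we have $\ker\partial_i=\im\partial_{i+1}\subseteq\Rad P_i$, so $\partial_i$ is non-zero on every indecomposable summand of $P_i$. Decompose each $P_i$ into indecomposables. Starting from a summand $Q_m$ of $P_m$ and choosing a non-zero component of the differential at each step, we obtain non-zero homomorphisms
\[
Q_m\to Q_{m-1}\to\cdots\to Q_0
\]
between indecomposable projective modules, each with image in the radical of its target. By Lemma~\ref{lem:regular}, $Q_i$ is a summand of $V^{\otimes k_i}$ for some $0\leq k_i\leq n$. Lemma~\ref{lem:degree} gives $1\leq k_m<\cdots<k_0\leq n$, and so $m\leq n-1$.
\end{proof}

We now exhibit a module that attains this bound.

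\begin{prop}\label{prop:lower}
If $n\geq2$, then $\Ext_A^{n-1}(V\otimes\Lambda^nV,V)\simeq\C$.
\end{prop}

\begin{proof}
Define linear maps
\[
d:V\otimes\Lambda^jV\to V\otimes\Lambda^{j+1}V,\qquad d(v_i\otimes\omega)=v_i\otimes(v_i\wedge\omega).
\]
They commute with every $f\in\PT_n$. Indeed, both $fd$ and $df$ send $v_i\otimes\omega$ to $v_{f(i)}\otimes(v_{f(i)}\wedge f\omega)$ if $i\in\dom f$, and to $0$ otherwise. So we have a sequence of $A$-modules
\begin{equation}\label{eq:resolution}
0\to V\xrightarrow{d}V\otimes V\xrightarrow{d}\cdots\xrightarrow{d}V\otimes\Lambda^{n-1}V\xrightarrow{d}V\otimes\Lambda^nV\to0.
\end{equation}
As a sequence of vector spaces, it is the direct sum over $i\in[n]$ of the sequences $(\Lambda^\bullet V,\,v_i\wedge-)$. The map $v_i\wedge-$ annihilates the basis monomials that contain $v_i$, and it sends the remaining ones bijectively onto these, up to sign. Hence its kernel equals its image, and \eqref{eq:resolution} is exact.

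For $0\leq j\leq n-1$, the module $V\otimes\Lambda^jV$ is a direct summand of $V^{\otimes(j+1)}$, so it is projective by Lemma~\ref{lem:regular}. Thus \eqref{eq:resolution} is a projective resolution of $V\otimes\Lambda^nV$, with $V$ in degree $n-1$ and $V\otimes V$ in degree $n-2$. Therefore
\[
\Ext_A^{n-1}(V\otimes\Lambda^nV,V)\simeq\coker\bigl(\Hom_A(V\otimes V,V)\to\Hom_A(V,V)\bigr).
\]
There is no surjection $[1]\to[2]$ and exactly one surjection $[1]\to[1]$. By Lemma~\ref{lem:hom}, the right-hand side is the cokernel of $0\to\C$.
\end{proof}

Combining the two propositions gives the main theorem of \cite{Stein2019}.

\begin{thm}[Stein]
For every $n\geq1$,
\[
\gd\C\PT_n=\gd\C\E_n=\gd\C\SE_n=n-1.
\]
\end{thm}

\begin{proof}
The three dimensions agree by Corollary~\ref{cor:category}. Proposition~\ref{prop:upper} gives $\gd A\leq n-1$, which settles the case $n=1$. For $n\geq2$, Proposition~\ref{prop:lower} gives $\gd A\geq n-1$.
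\end{proof}

\begin{rem}
The simple module used in \cite{Stein2019} is a summand of ours. Let $n\geq2$. Elements of $\PT_n\setminus S_n$ annihilate $\Lambda^nV$, and hence also $V\otimes\Lambda^nV$. Splitting the $S_n$-module $V$ into its trivial and standard parts therefore gives a decomposition of $A$-modules
\[
V\otimes\Lambda^nV\simeq\Lambda^nV\oplus S.
\]
Here $S$ is the standard representation tensored with the sign, with $\PT_n\setminus S_n$ acting as zero. This is the simple module indexed by $[2,1^{n-2}]$. Since $\Lambda^nV$ is projective, Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\pd S=n-1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ASS}
I.~Assem, D.~Simson and A.~Skowro\'nski.
\emph{Elements of the Representation Theory of Associative Algebras, Vol.~1}.
London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

\bibitem{Fresse}
B.~Fresse.
Koszul duality of operads and homology of partition posets.
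\emph{Contemp. Math.}, 346:115--215, 2004. arXiv:math/0301365.

\bibitem{GanLi}
W.~L.~Gan and L.~Li.
Koszulity of directed categories in representation stability theory.
arXiv:1411.5308.

\bibitem{Nico}
W.~R.~Nico.
An improved upper bound for global dimension of semigroup algebras.
\emph{Proc. Amer. Math. Soc.}, 35:34--36, 1972.

\bibitem{Pirashvili}
T.~Pirashvili.
Dold--Kan type theorem for $\Gamma$-groups.
\emph{Math. Ann.}, 318(2):277--298, 2000.

\bibitem{Powell}
G.~Powell.
On analytic contravariant functors on free groups.
arXiv:2110.01934.

\bibitem{PowellVespa}
G.~Powell and C.~Vespa.
A Pirashvili-type theorem for functors on non-empty finite sets.
\emph{Glasg. Math. J.}, 65(1):1--61, 2023.

\bibitem{Putcha}
M.~S.~Putcha.
Complex representations of finite monoids.
\emph{Proc. London Math. Soc. (3)}, 73:623--641, 1996.

\bibitem{Stein2016}
I.~Stein.
The representation theory of the monoid of all partial functions on a set and related monoids as EI-category algebras.
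\emph{J. Algebra}, 450:549--569, 2016.

\bibitem{Stein2019}
I.~Stein.
The global dimension of the algebra of the monoid of all partial functions on an $n$-set as the algebra of the EI-category of epimorphisms between subsets.
\emph{J. Pure Appl. Algebra}, 223(8):3515--3536, 2019. arXiv:1801.00357.

\bibitem{Stein2026}
I.~Stein.
The representation theory of the wreath product of a finite group with the monoid of all partial functions on a finite set as an EI-category algebra.
arXiv:2606.25677, 2026.

\bibitem{Steinberg}
B.~Steinberg.
The global dimension of the full transformation monoid (with an appendix by V.~Mazorchuk and B.~Steinberg).
\emph{Algebr. Represent. Theory}, 19:731--747, 2016. arXiv:1502.00959.

\end{thebibliography}

\end{document}
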